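\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm,bbold}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\id}{\text{id}}
\newcommand{\identity}{\mathbb{1}}
\renewcommand{\epsilon}{\varepsilon}
\begin{document}

\title{All Resources for Entanglement Distribution with a Separable Carrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parties who share a separable state can become entangled by passing a carrier that is itself unentangled. The states that permit this have been identified among the Bell-diagonal states of two qubits. We identify them among all finite-dimensional separable states, allowing the sender any local channel. Some entanglement can be distributed unless the state is a mixture of product states whose receiver's parts are unambiguously distinguishable. Distillable entanglement can be distributed unless the receiver can transpose his share by a completely positive map. The states in between distribute only bound entanglement. For two qubits, one ancilla qubit and one unitary yield distillable entanglement exactly when the operator Schmidt rank is four.
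\end{abstract}

\maketitle

Which correlations must Alice and Bob already share if an unentangled particle is to entangle them? Cubitt {\em et al.}\ \cite{cubitt} showed that some separable states suffice, and this entanglement distribution by separable states (EDSS) has since been observed \cite{fedrizzi}. Kay \cite{kay} turned the question into one about resources. He required the carrier to start out uncorrelated, so that everything depends on a bipartite state $\rho_{AB}$. He proved that a separable Bell-diagonal state yields distillable entanglement if and only if its three correlation coefficients are all non-zero, and left the extension to all bipartite mixed states open. We give that extension, for the following protocol.

\begin{protocol}EDSS:
\begin{enumerate}
\item Alice and Bob share a separable state $\rho$ of two finite-dimensional systems $A$ and $B$.
\item Without communicating, Alice applies a channel $\Lambda$ from $A$ to a memory $A'$ and a carrier $C$, both finite-dimensional. The result, $\omega=(\Lambda\otimes\id)\rho$, must be separable across $C|A'B$.
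\item The carrier is sent to Bob.
\end{enumerate}
\end{protocol}
We call any such $\omega$ an {\em output}, and ask about its entanglement across $A'|BC$. As in \cite{chuan}, the channel may discard ancillas. The carrier is sent once and must be separable as a whole, so it cannot be used to supply a resource for a second round. Kay's protocol is the special case in which $A$, $B$ and $C$ are qubits, and $\Lambda$ appends a state $\rho_C$ and applies a unitary $U_{AC}$.

Two properties of $\rho$ decide the outcome. We call $\rho$ {\em unambiguous} if
\begin{equation}
\rho=\sum_j\alpha_j\otimes\beta_j,\qquad \Tr(N_j\beta_k)=\delta_{jk}, \label{eqn:unamb}
\end{equation}
for some $\alpha_j,\beta_j,N_j\geq0$. In other words, Bob can identify his state $\beta_j$ without error if he is allowed an inconclusive result. We call $\rho$ {\em transposable} if
\begin{equation}
(\id\otimes\mathcal N)\rho=\rho^{T_B} \label{eqn:transp}
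\end{equation}
for some completely positive (CP) map $\mathcal N$, which need not preserve the trace. Our main result (Theorems \ref{th:no}--\ref{th:dist}) is that
\begin{itemize}
\item an entangled output exists if and only if $\rho$ is not unambiguous;
\item a distillable output exists if and only if $\rho$ is not transposable.
\end{itemize}
We also settle Kay's own protocol, with no enlargement, for every separable state of two qubits (Theorem \ref{th:qubits}).

For general states, earlier work gave necessary conditions. Discord bounds the distributed entanglement \cite{streltsov1,chuan}, and $\rho$ must have discord on Bob's side \cite{chuan}. Kay \cite{kay} and Streltsov {\em et al.}\ \cite{streltsov2} found obstructions that arise when transposing one system is equivalent to a unitary. (The latter paper concerns the correlations of the carrier with the other systems.) Theorem \ref{th:no} extends those arguments, and our main contribution is its converse. Other work has rephrased the Bell-diagonal criterion \cite{deb} or constructed particular qudit resources \cite{karimipour}.

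{\em Conditional States and Positive Maps:} Restrict $B$ to the support of $\rho_B$, of dimension $d$. An invertible filter on $B$ commutes with $\Lambda$. It has no effect on separability, distillability or positivity of the partial transpose, nor on properties (\ref{eqn:unamb}) and (\ref{eqn:transp}). We may therefore take $\rho_B=\identity/d$. Write $M_n$ for the $n\times n$ matrices and $M_S$ for the operators on a system $S$. Bob's conditional states span the space
$$
V=\{\Tr_A[(x\otimes\identity)\rho]:x\in M_A\}\subseteq M_d .
$$
It contains $\identity$ and is closed under adjoints. Its dimension $r$ is the operator Schmidt rank of $\rho$. A map $\Theta$ on $M_d$ {\em fixes} $\rho$ if $(\id\otimes\Theta)\rho=\rho$, or equivalently if it fixes each element of $V$. Such a map is unital and fixes every output.

Let $T_k$ denote transposition on $M_k$. A map $\Theta$ is 2-positive if $\id_2\otimes\Theta$ is positive, and 2-copositive if $T_2\otimes\Theta$ is positive. It is co-CP if $T_k\otimes\Theta$ is positive for all $k$. Thus $\rho$ is transposable exactly when a co-CP map fixes it. We write PPT and NPT for positive and non-positive partial transpose, $F$ for the swap, and $\ket\xi=\sum_i\ket{ii}$. We use four standard facts.

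(a) The formula $L_\Omega(x\otimes y)=\Tr[\Omega(x)y^T]$ identifies Hermiticity-preserving maps $\Omega$ with real linear functionals on bipartite Hermitian operators. $L_\Omega$ is non-negative on separable operators if and only if $\Omega$ is positive. It is non-negative on all positive operators if and only if $\Omega$ is CP \cite{choi}. Note that $L_{T_k}(Z)=\Tr(FZ)$.

(b) Let a subspace contain an interior point of a convex cone. A functional on the subspace that is non-negative on its intersection with the cone extends to a functional that is non-negative on the whole cone (the Krein--Riesz theorem). The identity is interior to the separable cone \cite{gurvits}.

(c) A 2-positive map to or from $M_2$ is CP. A unital 2-positive map obeys $\Theta(x^\dagger x)\geq\Theta(x)^\dagger\Theta(x)$ \cite{choi}.

(d) PPT states are not distillable \cite{horo98}. NPT states with a qubit on one side are distillable \cite{dur}. Two-qubit PPT states are separable. Equivalently, a two-qubit operator that is non-negative on separable states has the form $Q_0+Q_1^{T_A}$ with $Q_0,Q_1\geq0$ \cite{horo96}.

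\begin{theorem}
If $\rho$ is unambiguous, every output is fully separable. If $\rho$ is transposable, every output is PPT across $A'|BC$, and so is not distillable.
\label{th:no}
\end{theorem}
\begin{proof}
Write $\omega=\sum_i\tau_i\otimes\gamma_i$, with $\tau_i\geq0$ on $A'B$ and $\gamma_i\geq0$ on $C$. In the first case, $\Theta(x)=\sum_j\Tr(N_jx)\beta_j$ fixes $\rho$, and hence $\omega$. So $\omega=\sum_{i,j}\Tr_B(N_j\tau_i)\otimes\beta_j\otimes\gamma_i$. In the second case, a co-CP map $\Theta$ fixes $\omega$, so $\omega^{T_{A'}}=\sum_i(T\otimes\Theta)(\tau_i)\otimes\gamma_i\geq0$.
\end{proof}
The first map in this proof is both CP and co-CP, so unambiguous states are transposable.

The converse rests on three lemmas. The first says that Alice can add a small amount of any suitable operator built from $V$ to a separable background. The operator may be entangled between $A'$ and $B$, in which case she could not prepare it on its own.

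\begin{lemma}
Let $\sigma$ be a full-rank separable state of $A'C$. Let $\Delta\in M_{A'C}\otimes V$ be separable across $C|A'B$, and put $\Delta_B=\Tr_{A'C}\Delta$. For all small $\epsilon>0$,
\begin{equation}
\omega=\epsilon\Delta+\sigma\otimes(\rho_B-\epsilon\Delta_B) \label{eqn:output}
\end{equation}
is an output.
\label{lem:mix}
\end{lemma}
\begin{proof}
Write $\Delta=\sum_ky_k\otimes\Tr_A[(x_k\otimes\identity)\rho]$ with $x_k,y_k$ Hermitian, and define
$$
\Lambda(x)=\sigma\,\Tr x+\epsilon\sum_k\Tr(x_kx)\,(y_k-\sigma\,\Tr y_k).
$$
This map preserves trace and Hermiticity, and it produces (\ref{eqn:output}). At $\epsilon=0$ its Choi matrix is $\identity\otimes\sigma>0$, so it is CP for small $\epsilon$. For small $\epsilon$ we also have $\rho_B-\epsilon\Delta_B\geq0$, so both terms of (\ref{eqn:output}) are separable across $C|A'B$.
\end{proof}

The small first term can be detected by a witness that vanishes on $\sigma$. Witnesses that vanish on a full-rank separable state are familiar from \cite{lewenstein}. The next lemma describes what follows if such a witness never detects anything.

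\begin{lemma}
Let $\Psi:M_{A'}\to M_{C_1}$ preserve Hermiticity, with $L_\Psi(\sigma)=0$ for some full-rank separable state $\sigma$. Let $C=C_1C_0$ with $\dim C_0=d$. Suppose that
\begin{equation}
L_{\Psi\otimes\id}(\omega)=L_\Psi\big(\bra\xi\omega\ket\xi_{BC_0}\big)\geq0 \label{eqn:test}
\end{equation}
for every output $\omega$ on $A'BC$. Then some positive map $\Omega:M_{A'}\otimes M_d\to M_{C_1}\otimes M_d$ agrees with $\Psi\otimes\id$ on $M_{A'}\otimes V$.
\label{lem:ext}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:mix} with the background $\sigma\otimes\identity_{C_0}/d$. The second term of (\ref{eqn:output}) contributes nothing to (\ref{eqn:test}). Hence $L_{\Psi\otimes\id}(\Delta)\geq0$ for every $\Delta\in M_{A'C}\otimes V$ that is separable across $C|A'B$. This subspace contains the identity. By (b), the restriction of $L_{\Psi\otimes\id}$ to it extends to a functional that is non-negative on all operators separable across $C|A'B$. By (a), that functional is $L_\Omega$ for a positive map $\Omega$.
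\end{proof}

The third lemma finds a qubit inside $B$ that no 2-positive map fixing $\rho$ can disturb. Its proof adapts the minimal-idempotent argument of Hamana, and the analysis of idempotents by Choi and Effros \cite{hamana}.

\begin{lemma}
If $\rho$ is not unambiguous, there are CP maps $\iota:M_2\to M_d$ and $\pi:M_d\to M_2$ such that $\pi\Theta\iota=\id_2$ for every 2-positive $\Theta$ that fixes $\rho$.
\label{lem:qubit}
\end{lemma}
\begin{proof}
The 2-positive maps fixing $\rho$ form a compact convex semigroup $\mathcal S$ containing $\id$. For $\Theta\in\mathcal S$, the averages $\frac1n\sum_{j=1}^n\Theta^j$ converge to an idempotent in $\mathcal S$ whose range is the fixed space of $\Theta$. Choose an idempotent $E\in\mathcal S$ of least rank. The fixed space of $E\Theta E$ lies in the range of $E$, so by minimality it equals that range. Thus
\begin{equation}
E\Theta E=E\qquad\forall\,\Theta\in\mathcal S. \label{eqn:rigid}
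\end{equation}

Let $P$ be the support projector of the positive functional $\varphi=\Tr\circ E$. Then $E(\identity-P)=0$, and the Cauchy--Schwarz inequality gives $E(x)=E(PxP)$ for all $x$. On $PM_dP$ define $\tilde E(x)=PE(x)P$. We have $E\tilde E=E$ there, so $\tilde E$ is a unital 2-positive idempotent that preserves the faithful functional $\varphi$.

Suppose $\tilde E(x)=x$. By (c), $\tilde E(x^\dagger x)-x^\dagger x$ is positive. Since $\varphi$ vanishes on it, it is zero. By polarisation, the range $\mathcal A$ of $\tilde E$ is a $*$-algebra.

If $\mathcal A$ were commutative, with minimal projectors $p_j$, we could write $\tilde E(PxP)=\sum_j\Tr(N_jx)p_j$ with $N_j\geq0$. Then $E(x)=\sum_j\Tr(N_jx)\beta_j$, where $\beta_j=E(p_j)$. Since $P\beta_kP=p_k$, we have $\Tr(N_j\beta_k)=\delta_{jk}$. So $\rho=(\id\otimes E)\rho$ would be unambiguous.

Hence $\mathcal A$ has a summand $M_m$ with $m\geq2$. There is then a $*$-embedding $\iota_0:M_2\to\mathcal A$, and a compression $\pi_0$ onto two dimensions of the range of $P$, with $\pi_0\iota_0=\id_2$. It follows that $\pi_0E\iota_0=\pi_0\tilde E\iota_0=\id_2$. Put $\iota=E\iota_0$ and $\pi=\pi_0E$. These are CP by (c), and (\ref{eqn:rigid}) gives $\pi\Theta\iota=\id_2$.
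\end{proof}

The map $\id_2$ is not 2-copositive. Consequently, {\em a map that is both 2-positive and 2-copositive can fix only unambiguous states}. In particular, $\rho$ is unambiguous exactly when it is fixed by a map that is both CP and co-CP. So (\ref{eqn:unamb}), like (\ref{eqn:transp}), is a semidefinite feasibility problem.

\begin{theorem}
If $\rho$ is not unambiguous, some output is entangled across $A'|BC$. It suffices to take $\dim A'=4$ and $\dim C=4d$.
\label{th:ent}
\end{theorem}
\begin{proof}
We use the Robertson--Breuer--Hall map \cite{breuer} on $M_4$,
$$
\Psi=D-\id-\vartheta ,
$$
where $D(x)=\Tr(x)\identity$, $\vartheta(x)=Jx^TJ^\dagger$ and $J=\left(\begin{smallmatrix}0&\identity_2\\-\identity_2&0\end{smallmatrix}\right)$. A unit vector $\ket u$ is orthogonal to $J\ket{\bar u}$, and $\Psi(\proj u)$ is the projector onto the complement of the two. So $\Psi$ is positive, and $L_\Psi$ vanishes on the Haar average of $\proj u\otimes\proj{\bar u}$. That average is separable, and it has full rank because it is proportional to $\identity+\proj\xi$.

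Suppose all outputs of the stated dimensions were separable across $A'|BC$. The projection onto $\ket\xi_{BC_0}$ is local to Bob, so (\ref{eqn:test}) would hold, and Lemma \ref{lem:ext} would supply a positive map $\Omega$.

The maps $D$, $\id$ and $\vartheta$ commute with conjugation by the unitaries $g$ that obey $gJg^T=J$. Under this symplectic group, $M_4$ splits into irreducible parts of dimensions 1, 5 and 10. The three maps are linearly independent, so they form a basis of the maps that commute with the group. Average $\Omega$ over the group, acting on the factors $M_4$. This preserves positivity and the agreement with $\Psi\otimes\id$, and it gives
$$
\Omega=D\otimes\Theta-\id\otimes\Theta_1-\vartheta\otimes\Theta_2 .
$$
By linear independence, each of $\Theta,\Theta_1,\Theta_2$ fixes $V$.

For $y\geq0$, take the partial expectation of $\Omega(\proj u\otimes y)$ in $\ket u$, and then in $J\ket{\bar u}$. This shows that $\Theta-\Theta_1$ and $\Theta-\Theta_2$ are positive maps. Both vanish on $\identity$, so both are zero. Hence $\Omega=\Psi\otimes\Theta$.

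Finally, for $x\in M_2$,
$$
\Psi(x\oplus0)=Yx^TY\oplus YxY,
$$
where $Y$ is the Pauli matrix. Positivity of $\Psi\otimes\Theta$ therefore makes $\Theta$ both 2-copositive and 2-positive. Since $\Theta$ fixes $\rho$, this contradicts Lemma \ref{lem:qubit}.
\end{proof}

For distillability, we first produce an NPT output. A single qubit is enough to carry it, whatever the dimensions of $\rho$.

\begin{lemma}
If $\rho$ is not transposable, some output with $\dim C=2$ and $\dim A'=d+1$ is NPT across $A'|BC$.
\label{lem:npt}
\end{lemma}
\begin{proof}
There is a positive $Z\in M_d\otimes V$ with $\Tr(FZ)<0$. Otherwise, (b) and (a) would give a CP map that agrees with $T_d$ on $V$. Place $Z$ on $B$ and the levels $0,\ldots,d-1$ of $A'$, and let $\Delta=Z\otimes\proj1_C$.

With $\ket{a_z}=\sum_{j=0}^dz^j\ket j$ and $\ket{c_z}=\ket0+z\ket1$, define the separable state
$$
\sigma\propto\int_{|z|\leq1}\!d^2z\;\proj{a_{\bar z}}\otimes\proj{c_z}.
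$$
It has full rank, because the monomials $\bar z^jz^l$ are linearly independent on the disc. Its partial transpose $\sigma^{T_{A'}}$ is a mixture of the vectors $\ket{a_z}\ket{c_z}$, so it annihilates each $\ket{n_j}=\ket j\ket1-\ket{j+1}\ket0$. For $\ket\eta=\sum_{j<d}\ket{n_j}_{A'C}\ket j_B$, the output (\ref{eqn:output}) therefore satisfies
$$
\bra\eta\omega^{T_{A'}}\ket\eta=\epsilon\bra\xi Z^{T_{A'}}\ket\xi=\epsilon\,\Tr(FZ),
$$
which is negative.
\end{proof}

This does not yet give distillability. Indeed, a recent preprint \cite{faisal} finds undistillable NPT states among just such perturbations of boundary states. We close the gap by using further outputs to activate the first. The link between activation and witnesses comes from \cite{kraus}, and activation by arbitrarily weak bound entanglement from \cite{vollbrecht}. What we must show is that the activators can be made from the given $\rho$.

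Call a state $\tau$ {\em $k$-PPT} if it becomes PPT under every filter that maps Alice's side to $\mathbb C^k$. If $\Phi$ is the CP map with Choi matrix $\tau$, this says that $T_k\otimes\Phi$ is positive. An NPT state fails to be $k$-PPT for large $k$. By (d), a state that is not 2-PPT is distillable.

\begin{lemma}
Let $\rho$ not be unambiguous, and let $k\geq2$. If $\tau\otimes\omega$ is $k$-PPT for every output $\omega$, then $\tau$ is $2k$-PPT.
\label{lem:act}
\end{lemma}
\begin{proof}
Let Alice and Bob hold the parts $S$ and $S'$ of $\tau$. Take $\Psi=T_k\otimes\Phi$, with $A'\cong\mathbb C^k\otimes S$ and $C_1\cong\mathbb C^k\otimes S'$. Then $L_\Psi$ vanishes on $(k\identity-F)\otimes\identity$. This operator has full rank. It is separable, because $k\identity-F$ is proportional to the average over all orthogonal pairs of pure states.

Starting from $\tau\otimes\omega$, let Alice project her two copies of $S$ onto $\ket\xi$. Let Bob do the same to his two copies of $S'$, and to $BC_0$. The remaining operator $R$ on $\mathbb C^k\otimes\mathbb C^k$ is PPT by hypothesis, so $L_{\Psi\otimes\id}(\omega)=\Tr(FR)\geq0$. Lemma \ref{lem:ext} now supplies a positive map $\Omega$.

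Average $\Omega$ over $g\in U(k)$, acting as $g$ on the input factor $M_k$ and as $\bar g$ on the output factor. The covariant maps on $M_k$ are spanned by $T_k$ and $D$, so
$$
\Omega=T_k\otimes\Omega'+D\otimes\Omega''.
$$
On $M_S\otimes V$ we have $\Omega'=\Phi\otimes\id$ and $\Omega''=0$. Since $\Omega''(y)=\bra1\Omega(\proj0\otimes y)\ket1$, the map $\Omega''$ is positive. It vanishes on the identity, so it is zero. Thus $T_k\otimes\Omega'$ is positive.

For $x>0$ on $S$ and a faithful state $f$ on $M_{S'}$, put
$$
\Theta_{x,f}(y)=\frac{(f\otimes\id)\,\Omega'(x\otimes y)}{f(\Phi(x))}.
$$
Each of these maps is 2-copositive and fixes $\rho$. Choose one and call it $\Theta_0$. Every composite $\Theta_{x,f}\Theta_0$ is 2-positive and fixes $\rho$, so Lemma \ref{lem:qubit} gives
$$
\pi\,\Theta_{x,f}\,\iota'=T_2,\qquad\text{where }\iota'=\Theta_0\,\iota\,T_2 .
$$
The map $\iota'$ is 2-positive on $M_2$, hence CP. The allowed $x$ and $f$ span their spaces, so
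$$
(\id\otimes\pi)\,\Omega'\,(\id\otimes\iota')=\Phi\otimes T_2 .
$$
Therefore $T_k\otimes\Phi\otimes T_2$ is positive, and $\tau$ is $2k$-PPT.
\end{proof}

\begin{theorem}
If $\rho$ is not transposable, some output is distillable across $A'|BC$.
\label{th:dist}
\end{theorem}
\begin{proof}
Lemma \ref{lem:npt} gives an output $\omega_1$ that is not $2^n$-PPT, where $n=\lceil\log_2(d+1)\rceil$. Since $\rho$ is not unambiguous, we may apply Lemma \ref{lem:act} $n-1$ times. This gives outputs $\omega_2,\ldots,\omega_n$ such that $\omega_1\otimes\cdots\otimes\omega_n$ is not 2-PPT, and is therefore distillable.

Embed the $n$ memories in one space and the $n$ carriers in another. Alice picks $j$ at random, records it in her memory, and applies the channel for $\omega_j$. The result, $\frac1n\sum_j\proj j\otimes\omega_j$, is an output made from one copy of $\rho$. By measuring the records of $n$ such outputs, she obtains $\omega_1\otimes\cdots\otimes\omega_n$ with non-zero probability.
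\end{proof}

This completes the classification. Both (\ref{eqn:unamb}) and (\ref{eqn:transp}) are closed under tensor products, so a joint operation on many copies of $\rho$ cannot evade Theorem \ref{th:no}. The transposable states that are not unambiguous distribute only PPT entanglement. That entanglement still has a use: by the last proof, any NPT state becomes distillable when combined with a suitable output.

{\em Qubit Resources:} When $B$ is a qubit, the class depends only on $r$. If $r\leq2$, the elements of $V$ commute, so $\rho$ is unambiguous. Conversely, (\ref{eqn:unamb}) has at most two terms for a qubit, and so forces $r\leq2$. If $r=3$, a unitary brings $V$ to the span of $\identity$ and the Pauli matrices $X$ and $Z$, which transposition fixes. If $r=4$, only $\id_2$ fixes $V$, and it is not co-CP. Hence the best available output is
\begin{center}
\begin{tabular}{ll}
separable & for $r\leq2$,\\
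bound entangled & for $r=3$,\\
distillable & for $r=4$.
\end{tabular}
\end{center}
For a Bell-diagonal state, $r-1$ counts the non-zero correlation coefficients. The last line is then the criterion of \cite{kay}. The middle line shows that the states excluded there still distribute entanglement in Protocol 1, unless their discord is zero.

In higher dimensions the rank no longer decides. Suppose that $V$ is irreducible and is fixed by a co-CP map $\Theta$. A unital CP map that fixes an irreducible set of matrices is the identity \cite{arveson}, so $\Theta^2=\id$. Then $T_d\Theta$ is a unital CP map with a CP inverse, and $\Theta$ is implemented by an antiunitary. Now take a qubit $A$, a qutrit $B$ and $\rho\propto\identity+t(X\otimes H+Z\otimes K)$, which is separable for small $t\neq0$. Let $H=\text{diag}(1,0,-1)$, and let $K$ be Hermitian with $K_{12}K_{23}K_{31}\notin\mathbb R$. The space $V$ is irreducible. An antiunitary that fixes $H$ conjugates this product, so it cannot fix $K$. This state therefore yields distillable entanglement although $r=3$.

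We now return to two qubits, and show that neither a large carrier nor a discarded ancilla is needed.

\begin{theorem}
Let $\rho$ be a separable two-qubit state. There are a qubit state $\rho_C$ and a unitary $U_{AC}$ for which $U_{AC}(\rho\otimes\rho_C)U_{AC}^\dagger$ is separable across $C|AB$ and distillable across $A|BC$ if and only if $r=4$.
\label{th:qubits}
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{th:no}, so let $r=4$. For a Hermitian $\tau=\sum_{ij}\ket i\bra j_A\otimes\tau_{ij}$ with $\tau_{00},\tau_{11}>0$, define
$$
\mu(\tau)=\big\|\tau_{00}^{-1/2}\tau_{01}\tau_{11}^{-1/2}\big\| .
$$
Then $\tau\geq0$ if and only if $\mu\leq1$, and $\tau>0$ if and only if $\mu<1$. Let $\tau^{(t)}$ be $\tau$ with its off-diagonal blocks multiplied by $t$.

The blocks $\rho_{ij}$ span $V$. If $\rho_{00}$ were singular, positivity of $\rho$ and $\rho^{T_A}$ would make $\rho_{00}$, $\rho_{01}$ and $\rho_{10}$ multiples of one rank-one projector, giving $r\leq2$. The same holds for $\rho_{11}$. So we can define $c=\mu(\rho)$ and $a=\mu(\rho^{T_A})$. Both lie in $(0,1]$, and neither is changed by filters on $B$.

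We claim that $a\neq c$. Filter $B$ so that $\rho_{00}=\identity$ and $\rho_{11}=\text{diag}(h_1,h_2)$, and let $w=\rho_{01}$. The two matrices whose norms are $c$ and $a$ have determinants of equal modulus. Their squared Frobenius norms differ by
$$
\big(|w_{12}|^2-|w_{21}|^2\big)\big(h_2^{-1}-h_1^{-1}\big).
$$
If either factor vanished, $\identity,\rho_{11},w,w^\dagger$ would be linearly dependent. So the Frobenius norms differ, and for $2\times2$ matrices this forces $a\neq c$.

Take $\rho_C\propto\proj0+q\proj1$ with $0<q<1$, and
$$
U=\proj0_A\otimes\identity+\proj1_A\otimes u,\qquad u=e^{i\theta X}.
$$
The resulting state is
$$
\omega=\rho\circ G:=\sum_{ij}\ket i\bra j\otimes\rho_{ij}\otimes G_{ij},\qquad G_{ij}=u^i\rho_Cu^{-j}.
$$
Here $G$ is a positive operator on $AC$ with $\mu(G)=1$. Let $\gamma=\mu(G^{T_A})=\mu(G^{T_C})$, which is the norm of $\rho_C^{-1/2}u\rho_Cu\rho_C^{-1/2}$. That matrix has determinant 1 and squared Frobenius norm $2+(q^{-1}-q)^2\sin^4\theta$. Hence
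$$
\gamma-\gamma^{-1}=(q^{-1}-q)\sin^2\theta ,
$$
and $\gamma=1/q$ at $\theta=\pi/2$. Since $\mu$ is multiplicative under $\circ$, the state $\omega$ is NPT across $A|BC$ exactly when $a\gamma>1$. It is NPT across $C|AB$ exactly when $c\gamma>1$. By (d), it suffices to make one of these cuts NPT and the other separable, because Alice can exchange them by appending a swap to $U$.

{\em Case $a>c$.} Take $\theta=\pi/2$ and $q=c$, so that $a\gamma>1$. Let $c_1,c_2\leq c$ be the singular values of $\rho_{00}^{-1/2}\rho_{01}\rho_{11}^{-1/2}$. There is an invertible filter on $B$, controlled by $A$, that turns $\rho_{00}$ and $\rho_{11}$ into $\identity$, and $\rho_{01}$ into $\text{diag}(c_1,c_2)$. It turns $\omega$ into $\sum_jG^{(c_j)}\otimes\proj j_B$. Each $G^{(c_j)}$ is positive and PPT, since $c_j\gamma\leq1$, and so is separable. The filter acts only on $AB$, so $\omega$ is separable across $C|AB$.

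{\em Case $c>a$.} The state $\rho'=\rho^{(1/c)}$ is singular, and its partial transpose is positive definite. It is therefore separable. Let $\mathcal G$ be the convex cone of operators $G'\geq0$ on $AC$ for which $\rho'\circ G'$ is separable across $A|BC$. This cone is invariant under filters on $C$. It contains every separable $G'$, since entrywise products of positive matrices are positive. We show that it also contains an entangled operator.

The kernel of $\rho'$ contains no product vector, and every two-dimensional subspace of two qubits contains one. So the kernel is spanned by one entangled vector. After a filter on $B$, this vector is the singlet, and $\rho'$ has full rank on the symmetric subspace $\mathcal H_s$. All nearby Hermitian operators on $\mathcal H_s$ are positive and PPT, so they are mixtures of vectors $\ket x\ket x$. Fix $q=\frac12$. Then $\rho'\otimes\rho_C$ is an interior point, among operators on $\mathcal H_s\otimes\mathbb C^2$, of the cone generated by projectors onto the vectors $\ket x\ket x\ket y$. It remains interior for a suitable finite set of these vectors.

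Deform each of them to
\begin{align*}
&U^\dagger\Big[\ket x_A\big(x_0\ket0_B\ket y+x_1\ket1_Bu^\dagger\ket y\big)\Big]\\
&=\big[x_0^2\ket{00}+x_0x_1(\ket{01}+\ket{10})u^\dagger+x_1^2\ket{11}u^{\dagger2}\big]\ket y .
\end{align*}
The deformed vectors stay in $\mathcal H_s\otimes\mathbb C^2$, and they tend to the original ones as $\theta\to0$. So for small $\theta>0$, the state $\rho'\otimes\rho_C$ is still a mixture of them. The unitary $U$ maps each to a product vector across $A|BC$. Thus the corresponding operator $G=G_*$ lies in $\mathcal G$, and it is entangled because $\gamma>1$. If $c=1$, then $\rho'=\rho$ and $c\gamma>1$, and we are done.

For $c<1$, we claim that every full-rank separable $G'$ is interior to $\mathcal G$. If not, some $W\neq0$ is non-negative on $\mathcal G$ and has $\Tr(WG')=0$. By (d), $W=Q_0+Q_1^{T_A}$. Then $Q_0=0$, and $Q_1$ is supported on the kernel of $G'^{T_A}$. That kernel contains no product vector, so $Q_1\propto\proj n$ with $\ket n$ entangled. The negative eigenvector of $G_*^{T_A}$ is also entangled, so it differs from $\ket n$ by a filter on $C$. A filtered copy of $G_*$ thus lies in $\mathcal G$ and has negative overlap with $W$, which is a contradiction.

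Now take $\theta=\pi/2$, and note that $\omega=\rho'\circ G^{(c)}$. At $q=c$, the operator $G^{(c)}$ has full rank and is PPT, so it is interior to $\mathcal G$. It stays in $\mathcal G$ when $q$ is decreased slightly. Then $\omega$ is separable across $A|BC$, while $c\gamma=c/q>1$.
\end{proof}

{\em Quantifying Resources:} When $a>c$, the two-qubit protocol is explicit. Consider the block of $\omega^{T_A}$ on which $AC$ takes the values $01$ and $10$. Conjugating it by $(\rho_{00}\oplus\rho_{11})^{-1/2}$ gives a matrix with least eigenvalue $(c-a)/(1+c)$. If $m$ is the least eigenvalue of $\rho_{00}\oplus\rho_{11}$, it follows that
\begin{equation}
\lambda_{\min}(\omega^{T_A})\leq-\,m\,\frac{a-c}{1+c}. \label{eqn:bound}
\end{equation}
For $\rho=\frac14(\identity+\frac14XX-\frac14YY+\frac12ZZ)$ we have $a=1$, $c=\frac13$ and $m=\frac18$. Eqn.\ (\ref{eqn:bound}) gives $-\frac1{16}$, the best value found in \cite{kay}. Our other constructions establish only that the entanglement is non-zero, and the amount may be very small.

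{\em Noise Tolerance:} The class of $\rho$ depends only on $V$, and not on the strength of the correlations. Noise on $A$ that is invertible as a linear map leaves $V$ unchanged. When $B$ is a qubit, invertible noise on $B$ leaves $r$ unchanged as well. A two-qubit resource therefore survives any known local depolarisation short of the complete one, whereas entanglement is destroyed at a finite noise level. This concerns noise on the stored resource. We have assumed throughout that the carrier is transmitted perfectly.

{\em Conclusions:} Every finite-dimensional separable state falls into one of three classes. The unambiguous states distribute no entanglement. The other transposable states distribute bound entanglement, and no more. All remaining states distribute distillable entanglement. The first class also shows exactly how discord falls short of being sufficient: zero discord asks that Bob's states be perfectly distinguishable, while EDSS already fails when they are unambiguously distinguishable.

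For two qubits, the last class is reached within the original three-qubit protocol. In higher dimensions a qubit carrier gives an NPT output whenever any carrier does, but we do not know whether it suffices in Theorems \ref{th:ent} and \ref{th:dist}. We also leave open the largest amount of entanglement that a given state can distribute, including the optimality conjecture of \cite{kay}.

\begin{thebibliography}{99}
\bibitem{cubitt} T. S. Cubitt, F. Verstraete, W. D\"ur and J. I. Cirac, Phys. Rev. Lett. {\bf 91}, 037902 (2003).
\bibitem{fedrizzi} A. Fedrizzi {\em et al.}, Phys. Rev. Lett. {\bf 111}, 230504 (2013).
\bibitem{kay} A. Kay, Phys. Rev. Lett. {\bf 109}, 080503 (2012); arXiv:1204.0366.
\bibitem{chuan} T. K. Chuan, J. Maillard, K. Modi, T. Paterek, M. Paternostro and M. Piani, Phys. Rev. Lett. {\bf 109}, 070501 (2012).
\bibitem{streltsov1} A. Streltsov, H. Kampermann and D. Bru\ss, Phys. Rev. Lett. {\bf 108}, 250501 (2012).
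\bibitem{streltsov2} A. Streltsov, H. Kampermann and D. Bru\ss, Phys. Rev. A {\bf 90}, 032323 (2014); arXiv:1309.0984.
\bibitem{deb} P. Deb, arXiv:1412.0518.
\bibitem{karimipour} V. Karimipour, L. Memarzadeh and N. T. Bordbar, arXiv:1506.08396.
\bibitem{choi} M.-D. Choi, Canad. J. Math. {\bf 24}, 520 (1972); Illinois J. Math. {\bf 18}, 565 (1974); Linear Algebra Appl. {\bf 10}, 285 (1975).
\bibitem{gurvits} L. Gurvits and H. Barnum, Phys. Rev. A {\bf 66}, 062311 (2002).
\bibitem{horo98} M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. {\bf 80}, 5239 (1998).
\bibitem{dur} W. D\"ur, J. I. Cirac, M. Lewenstein and D. Bru\ss, Phys. Rev. A {\bf 61}, 062313 (2000).
\bibitem{horo96} E. St\o rmer, Acta Math. {\bf 110}, 233 (1963); M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).
\bibitem{lewenstein} M. Lewenstein, B. Kraus, J. I. Cirac and P. Horodecki, Phys. Rev. A {\bf 62}, 052310 (2000).
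\bibitem{hamana} M. Hamana, Publ. RIMS Kyoto Univ. {\bf 15}, 773 (1979); M.-D. Choi and E. G. Effros, J. Funct. Anal. {\bf 24}, 156 (1977).
\bibitem{breuer} A. G. Robertson, J. London Math. Soc. {\bf 32}, 133 (1985); H.-P. Breuer, Phys. Rev. Lett. {\bf 97}, 080501 (2006); W. Hall, J. Phys. A {\bf 39}, 14119 (2006).
\bibitem{faisal} I. Faisal, arXiv:2611.34921.
\bibitem{kraus} B. Kraus, M. Lewenstein and J. I. Cirac, Phys. Rev. A {\bf 65}, 042327 (2002); see also Ll. Masanes, Phys. Rev. Lett. {\bf 96}, 150501 (2006).
\bibitem{vollbrecht} K. G. H. Vollbrecht and M. M. Wolf, Phys. Rev. Lett. {\bf 88}, 247901 (2002).
\bibitem{arveson} W. Arveson, Acta Math. {\bf 128}, 271 (1972).
\end{thebibliography}

\end{document}
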